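# A conservative, entropic and quasi-linear scheme of arbitrary order for wave kinetic equations on logarithmic grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solver WavKinS.jl conserves the invariants of wave kinetic equations up to errors of order $M^{-2}$, where $M$ is the number of nodes per dimension. For the isotropic nonlinear Schrödinger (NLS) system it needs $O(M^3)$ operations per step. This article gives a discretisation of its six wave systems that conserves the invariants exactly, keeps the nodal spectrum positive and satisfies an H-theorem. For NLS and acoustic waves on logarithmic grids, the discrete collision integral is evaluated without quadrature error in $O(M\log^{1+\delta}M)$ operations, for any $\delta>0$. For NLS this is also below the $O(M\log^2M)$ bound known on uniform grids. We prove that the fully discrete NLS scheme converges with arbitrary order, with constants and time step independent of the number of octaves. For analytic spectra, the semi-discrete error is $O(e^{-c\sqrt M})$.

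# OVERVIEW

## Introduction

### General description

A wave kinetic equation (WKE) governs the waveaction spectrum $n$ of weakly interacting waves [1]. With forcing $f\ge0$ and damping $d\ge0$, the 3-wave and 4-wave equations share the weak form

$$\frac{d}{dt}\int n\varphi\,d\mu=\int n^{\otimes}\,\Delta(1/n)\,\Delta\varphi\,dK+\int(f-dn)\varphi\,d\mu. \tag{1}$$

Here $\mu$ is the density of modes and $K\ge0$ is a measure on the resonant manifold. A subscript $0,\dots,3$ denotes evaluation at one wave, or leg, of a resonance, and $n^\otimes$ is the product of $n$ over all legs. For triads $\Delta\varphi=\varphi_0-\varphi_1-\varphi_2$, and for quartets $\Delta\varphi=\varphi_0+\varphi_1-\varphi_2-\varphi_3$. A function $\psi$ with $\Delta\psi=0$ on the resonant manifold is an *invariant*.

Our main example is the isotropic 3D NLS equation. With $\omega=k^2$ and rescaled time, its collision integral is

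$$Q(n)(\omega_0)=\iint\kappa\;n^\otimes\,\Delta(1/n)\,d\omega_2\,d\omega_3,\qquad \kappa=\frac{S}{\sqrt{\omega_0}}\le1,\qquad S=\min_j\sqrt{\omega_j}, \tag{2}$$

where $\omega_1=\omega_2+\omega_3-\omega_0\ge0$. In this case $d\mu=\sqrt\omega\,d\omega$ and $dK=\frac14S\,\delta(\omega_0+\omega_1-\omega_2-\omega_3)\,d\omega_0\cdots d\omega_3$.

Turbulent spectra span many decades, so WavKinS.jl, by Krstulovic and Labarre [2], works on logarithmic grids. Its interpolation breaks the conservation laws at order $M^{-2}$, and it evaluates (2) in $O(M^3)$ operations.

Other methods improve on parts of this. On *uniform* grids, Markowich and Pareschi [3] gave a conservative and entropic low-order scheme for the boson Boltzmann equation, which has the same kernel $S$. Hu and Ying [4] reduced its cost to $O(M\log^2M)$. The Chebyshev methods of [5,6] are very accurate over many decades, but are not exactly conservative. Kohen and Falkovich [7] obtain exact conservation on non-uniform grids by sharing the rate of each quartet linearly between nodes. They sum over a stored list of quartets and state no entropy inequality or error bound. Fourier methods for non-isotropic equations are given in [8,9], and a discrete 3-wave model is analysed in [10].

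### Main results

To our knowledge, no earlier scheme for (2) combines logarithmic grids, quasi-linear cost, exact conservation, an H-theorem and proven high-order convergence. The scheme below does.

***– All wave systems.*** Theorem 1 gives exact conservation, positivity, an H-theorem and exact Rayleigh–Jeans states for acoustic, Bogoliubov, MMT, NLS, Petviashvili and stratified waves.

***– Cost.*** Theorem 2 lowers the cost to $O(M\log^{1+\delta}M)$, from the $O(M^3)$ of [2] for NLS and from its $O(M^2)$ for acoustic waves.

***– Accuracy.*** Theorem 3 proves convergence of any order for NLS, with any explicit Runge–Kutta method. Theorem 4 shows that, for analytic spectra, $O(\log^2(1/\varepsilon))$ unknowns give relative error $\varepsilon$.

Several ingredients are borrowed. Discretising in the entropy variable is known for the Landau equation [11,12]. Octave-by-octave convolution is due to Hackbusch [13]. Recursive splitting of the quartet sum comes from [4], and the reuse of block Fourier transforms follows van der Hoeven [14]. The new elements are a piecewise polynomial mobility that keeps the entropy structure compatible with fast summation, the algorithm for the 4-wave kernel across octaves, and the error analysis.

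## Implementation and architecture

### Numerical schemes

***– Grids and basic fields***

Truncate the wavevector domain, keep the resonances whose legs all lie in it, and divide it into cells. Let $V$ be a finite-dimensional space of bounded functions, possibly discontinuous between cells. It has nodes $x_i$, a nodal basis $\ell_i$ and an interpolation operator $I$. Let $w_i>0$ be quadrature weights for $\mu$.

The space must contain the invariants to be conserved. The following choices on each cell do so, with Gauss nodes and with cells away from the axes in the last two cases.

- *Acoustic, Bogoliubov and NLS waves:* polynomials of degree $r\ge1$ in $\omega$.
- *MMT waves:* polynomials of degree at least 2 in $|k|^{1/2}$, on either side of $k=0$. These contain $1$, $\omega$ and $k$.
- *Petviashvili waves:* $k_y^{-2}$ times polynomials of degree at least 4 in each of $k_x,k_y$. These contain $k_xk_y^2$, $k_x$ and $k_x^3/k_y^2$, the densities of energy, potential vorticity and zonostrophy.
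- *Stratified waves:* $|k_z|^{-1}$ times polynomials of degree at least 1 in each of $k_h,k_z$. These contain $\omega\propto k_h/|k_z|$.

For NLS and acoustic waves we use a *dyadic logarithmic grid*. Fix $h>0$ and integers $p\ge1$, $L\ge0$. Put $z_0=0$ and $z_j=2^jph$ for $j\ge1$. For $0\le j\le L$, divide $O_j=[z_j,z_{j+1})$ into cells of width $h_j=2^jh$. Thus $O_0$ has $2p$ cells and each later octave has $p$. The cutoff and the number of unknowns are

$$\Omega=2^{L+1}ph,\qquad M=(r+1)(L+2)p.$$

On each cell, $(x_i,w_i)$ is the $(r+1)$-point Gauss rule for $\mu$. It integrates the product of two elements of $V$ exactly.

***– Interpolation***

The numerical spectrum is $y\in V$, with nodal values $y_i>0$. We interpolate it in two ways:

$$u=I(1/y),\qquad m=(I\sqrt y)^2.$$

The entropy variable $u$ lies in $V$. The mobility $m$ is nonnegative at every order, and it is piecewise polynomial whenever $V$ is. The scheme is

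$$w_i\dot y_i=\int m^\otimes\,\Delta u\,\Delta\ell_i\,dK+w_i(f_i-d_iy_i). \tag{3}$$

Define the discrete entropy and its production by

$$H(y)=\sum_iw_i\log y_i,\qquad D(y)=\int m^\otimes(\Delta u)^2\,dK\ge0.$$

**Theorem 1.** *Let $K$ be any finite nonnegative measure on the truncated resonant manifold, for instance a quadrature with positive weights. Assume that $\omega\in V$ is positive at the nodes and that $f_i,d_i\ge0$. For positive initial values, (3) has a unique solution for all $t\ge0$, and its nodal values stay positive. For every invariant $\psi\in V$,*

$$\frac d{dt}\sum_iw_i\psi(x_i)y_i=\sum_iw_i\psi(x_i)(f_i-d_iy_i),\qquad \frac{dH}{dt}=D(y)+\sum_iw_i\Big(\frac{f_i}{y_i}-d_i\Big).$$

*If $f=d=0$, every positive Rayleigh–Jeans state $y_i=1/\psi(x_i)$ is stationary. For NLS with the exact $K$, every solution then tends to the unique such state with the same waveaction and energy.*

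*Proof.* Multiply (3) by $\psi(x_i)$, or by $1/y_i$, and sum. Since $\sum\psi(x_i)\ell_i=\psi$ and $\sum\ell_i/y_i=u$, both identities follow.

The vector field is smooth for $y_i>0$. On a bounded time interval, the energy identity bounds each $y_i$ from above and the entropy identity bounds $H$ from below. Together they keep each $y_i$ away from zero, so the solution is global. A Rayleigh–Jeans state has $u=\psi$, hence $\Delta u=0$.

When $f=d=0$ these bounds are uniform in time, and LaSalle's principle gives $D=0$ at every limit point. For NLS, $m$ has finitely many zeros. So at a limit point

$$u(\omega)+u(\omega+\xi+\eta)=u(\omega+\xi)+u(\omega+\eta)$$

for almost all $\omega,\xi,\eta>0$ with sum below $\Omega$. Applying $\partial_\xi\partial_\eta$ in the sense of distributions shows that $u$ is affine. The limit point is therefore a critical point of the strictly concave function $H$ at fixed waveaction and energy, and this point is unique. ∎

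With a quadrature for $K$, evaluating (3) takes a bounded number of operations per quadrature point, as in [2]. For NLS and acoustic waves no quadrature is needed.

***– Integration***

We count arithmetic operations and square roots. Constants that depend only on the grid, such as roots of unity and cell moments, are precomputed.

**Theorem 2.** *Fix $r\ge1$ and $\delta>0$. Consider isotropic 3D NLS waves, or isotropic 2D or 3D acoustic waves, on a dyadic logarithmic grid with the exact measure $K$. The right-hand side of (3) can be evaluated exactly in $O(M\log^{1+\delta}(2p))$ operations.*

At a fixed resolution $p$, the cost is therefore linear in the number of octaves. The proof reduces everything to the operator

$$G[a,b,c](\omega)=\int_0^\infty\!\!\int_0^\infty a(\omega+\xi)\,b(\omega+\eta)\,c(\omega+\xi+\eta)\,d\xi\,d\eta .$$

We treat its discrete analogue first, then uniform cells, then logarithmic grids.

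**Lemma 1.** *Given $a_j,b_j$ for $0\le j<N$ and $c_j$ for $0\le j<2N$, the cone sums*

$$g_i=\sum_{i<j,k<N}a_jb_kc_{j+k-i},\qquad 0\le i<N,$$

*can be computed in $O(N\log^{1+\delta}(2N))$ operations.*

*Proof.* Pad with zeros so that $N$ is a power of two, and let $Nt(N)$ be the least cost. Factor $N=N_0N_1$ and write $i=N_0i_1+i_0$ with $0\le i_0<N_0$. Write $j$ and $k$ in the same way. There are three kinds of terms.

(a) *Terms with $j_1=k_1=i_1$.* These form $N_1$ cone sums of size $N_0$, and cost $Nt(N_0)$.

(b) *Terms with $j_1=i_1<k_1$, and symmetrically.* Their sum is

$$\sum_{j_0>i_0}a_{N_0i_1+j_0}\,C_{i_1}(j_0-i_0),\qquad C_{i_1}(x)=\sum_{k\ge N_0(i_1+1)}b_kc_{k+x},\quad 0<x<N_0 .$$

Both this sum and the difference $C_{i_1}-C_{i_1+1}$ are correlations of length $O(N_0)$. By FFT, all blocks together cost $O(N\log(2N_0))$.

(c) *Terms with $j_1,k_1>i_1$.* Here $-N_0<j_0+k_0-i_0<2N_0$. Let $\zeta$ be a primitive $4N_0$-th root of unity. Set $\hat a_{j_1}(\sigma)=\sum_{j_0}a_{N_0j_1+j_0}\zeta^{\sigma j_0}$, and define $\hat b$ likewise. Extend $c$ by zero, and define $\hat c_l$ for $0\le l<2N_1$ by

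$$c_{N_0l+x}=\sum_{\sigma=0}^{4N_0-1}\hat c_l(\sigma)\zeta^{\sigma x},\qquad -N_0\le x<3N_0 .$$

These terms then sum to

$$\sum_\sigma\zeta^{-\sigma i_0}\sum_{j_1,k_1>i_1}\hat a_{j_1}(\sigma)\,\hat b_{k_1}(\sigma)\,\hat c_{j_1+k_1-i_1}(\sigma).$$

This requires $4N_0$ cone sums of size $N_1$, and $O(N_1)$ FFTs of length $4N_0$.

Put $\vartheta(\lambda)=t(2^\lambda)$ and $N_1=2^\beta$. We have shown that

$$\vartheta(\lambda)\le\vartheta(\lambda-\beta)+4\vartheta(\beta)+C\lambda,\qquad 1\le\beta\le\lambda. \tag{4}$$

Taking $\beta=1$ gives $\vartheta(\lambda)=O(\lambda^2)$.

Now suppose that $\vartheta(\lambda)=O(\lambda^\alpha)$ with $\alpha>1$. Given $\lambda$, take $\beta=\lceil\lambda^{1/\alpha}\rceil$, so that $\vartheta(\beta')=O(\lambda)$ for all $\beta'\le\beta$. Applying (4) $\lfloor\lambda/\beta\rfloor$ times gives $\vartheta(\lambda)=O(\lambda^{2-1/\alpha})$. The map $\alpha\mapsto2-1/\alpha$ sends $1+1/l$ to $1+1/(l+1)$, so finitely many iterations reach an exponent below $1+\delta$. ∎

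**Lemma 2.** *Let $a,b$ be supported in $[0,N)$ and $c$ in $[0,2N)$. Suppose all three are polynomials of degree at most $\rho$ on each cell $[i,i+1)$. On the cells of $[0,N)$, the correlation $\xi\mapsto\int a(z)c(z+\xi)\,dz$ and the function $G[a,b,c]$ are polynomials of degrees at most $2\rho+1$ and $3\rho+2$. For fixed $\rho$, their coefficients cost $O(N\log^{1+\delta}(2N))$ operations.*

*Proof.* Write $\omega=i+\theta$, $\omega+\xi=j+\theta'$ and $\omega+\eta=k+\theta''$, with fractional parts $\theta,\theta',\theta''$. The argument of $c$ lies in the cell $j+k-i+e$ for some $e\in\{-1,0,1\}$. Expand $a,b,c$ in monomials of the local coordinate of each cell.

Fix $e$ and three monomials. The integral over $(\theta',\theta'')$ depends only on $\theta$ and on which of $j=i$, $k=i$ hold. Its domain is a polygon bounded by lines $\theta',\theta''\in\{0,\theta,1\}$ and $\theta'+\theta''\in\theta+\mathbb Z$. For $0<\theta<1$ this polygon keeps its combinatorial type, and its vertices are affine in $\theta$. The integral is therefore a polynomial in $\theta$ of degree at most $3\rho+2$.

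This polynomial is multiplied by a sum of monomial coefficients, of one of three forms:

- a cone sum, when $j,k>i$;
- $a_i\sum_{k>i}b_kc_{k+e}$ or its mirror image, when exactly one of $j,k$ equals $i$;
- a single product, when $j=k=i$.

There are $O(\rho^3)$ such sums. The first kind is covered by Lemma 1, and the others cost $O(N)$. The same expansion turns the correlation into $O(\rho^2)$ discrete correlations. ∎

**Lemma 3.** *Let $a,b,c$ be polynomials of bounded degree on the cells of a dyadic logarithmic grid, and zero beyond $\Omega$. Then $G[a,b,c]$ is a polynomial of bounded degree on each cell of the same grid. It can be computed in $O(M\log^{1+\delta}(2p))$ operations.*

*Proof.* Let $a_j$ and $a_{\ge j}$ be the restrictions of $a$ to $O_j$ and to $[z_j,\infty)$, and use the same notation for $b$. On $[0,z_{j+1})$ define

$$U_j=G[a_{\ge j},b_{\ge j},c],\qquad A_j(\xi)=\int a_{\ge j}(z)c(z+\xi)\,dz,\qquad B_j(\xi)=\int b_{\ge j}(z)c(z+\xi)\,dz .$$

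All three vanish for $j=L+1$. Moreover $G[a,b,c]=U_j$ on $O_j$.

If $\omega<z_{j+1}$, the constraint $\eta>0$ holds automatically on the support of $b_{\ge j+1}(\omega+\eta)$, and similarly for $a$. By bilinearity, on $[0,z_{j+1})$,

$$\begin{aligned}U_j(\omega)={}&U_{j+1}(\omega)+G[a_j,b_j,c](\omega)\\&+\int_0^\infty a_j(\omega+\xi)B_{j+1}(\xi)\,d\xi+\int_0^\infty b_j(\omega+\eta)A_{j+1}(\eta)\,d\eta,\\ A_j(\xi)={}&A_{j+1}(\xi)+\int a_j(z)c(z+\xi)\,dz,\end{aligned}$$

and likewise for $B_j$.

These formulas use $U_{j+1},A_{j+1},B_{j+1}$ only on $[0,z_{j+1})$. They use $c$ only on $[z_j,2z_{j+1})$, where all its breakpoints are multiples of $h_j$. Also $z_{j+1}=2ph_j$.

By downward induction and Lemma 2, each of $U_j,A_j,B_j$ consists of $2p$ polynomial pieces of width $h_j$. If $a,b,c$ have degree at most $\rho$, the degrees stay at most $2\rho+1$ for $A_j,B_j$ and $3\rho+2$ for $U_j$. To pass from level $j+1$ to level $j$, bisect the first $p$ pieces and apply Lemma 2 a bounded number of times with $N=2p$. Summing over the $L+1$ levels gives the cost. ∎

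*Proof of Theorem 2.* For NLS, let

$$\mathcal T(g_0,g_1,g_2,g_3)=\int S\,\delta(\omega_0+\omega_1-\omega_2-\omega_3)\prod_jg_j(\omega_j)\,d\omega_j .$$

Split the integral according to which frequency is smallest. If it is $\omega_0$, then $\omega_2=\omega_0+\xi$, $\omega_3=\omega_0+\eta$ and $\omega_1=\omega_0+\xi+\eta$ with $\xi,\eta>0$. The other cases are symmetric, so

$$\mathcal T=\int\sqrt\omega\,\big(g_0G[g_2,g_3,g_1]+g_1G[g_2,g_3,g_0]+g_2G[g_0,g_1,g_3]+g_3G[g_0,g_1,g_2]\big)\,d\omega .$$

For piecewise polynomial arguments, Lemma 3 and the cell moments of $\sqrt\omega$ give $\mathcal T$ at the stated cost.

Put $v=mu$. For $\varphi\in V$, the symmetries of $K$ give

$$\int m^\otimes\Delta u\,\Delta\varphi\,dK=\mathcal T(v\varphi,m,m,m)+\mathcal T(m\varphi,v,m,m)-2\,\mathcal T(m\varphi,m,v,m). \tag{5}$$

All arguments have degree at most $4r$. The collision terms in (3) are the partial derivatives of the scalar (5) with respect to the values $\varphi(x_i)$. By the Baur–Strassen theorem [15], if an arithmetic circuit of size $Z$ computes a function, then a circuit of size $O(Z)$ computes all its first partial derivatives. This proves the NLS case.

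For acoustic waves in dimension $d'$, $dK$ is proportional to $(k_0k_1k_2)^{d'-1}dk_1dk_2$ with $k_0=k_1+k_2$. The weak form is then a sum of nine terms $G[a,b,c](0)$ with piecewise polynomial arguments, and the same argument applies. These terms are ordinary convolutions, which could also be computed as in [13]. ∎

The constant in Theorem 2 grows polynomially with $r$.

The method also speeds up the uniform-grid operator of [3,4]. Its collision bracket vanishes when the smallest index occurs twice. Its weak form therefore splits into boundedly many cone sums. Lemma 1 and [15] evaluate it in $O(M\log^{1+\delta}M)$ operations, in place of $O(M\log^2M)$.

## Quality control

We now compare the scheme with the solution of the *untruncated* NLS equation $\partial_tn=Q(n)$. Fix $s>1$ and $0<\gamma<\min(1/2,s-1)$, and set

$$\nu=(1+\omega)^{-s},\qquad |n|_l=\sup_\omega\frac{(1+\omega)^l\,|n^{(l)}(\omega)|}{l!\,\nu(\omega)},\qquad \|n\|=|n|_0 .$$

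Assume that the initial spectrum $n^{\rm in}$ is continuous and lies between two positive multiples of $\nu$. Let $T_*$ be its lifespan in the norm $\|\cdot\|$, and fix $T<T_*$. Local existence in such spaces is known [16] and also follows from Lemma 4.

We take $ph\le1$. A cell with left end $\omega$ then has width at most $(1+\omega)/p$, so $\nu$ varies on it by a factor of at most $2^s$. Let $\mathcal P$ be the orthogonal projection onto $V$ in $L^2(\mu)$. The scheme starts from $\mathcal Pn^{\rm in}$, and norms involving $y$ are taken over $[0,\Omega)$.

**Theorem 3.** *Let $r\ge1$ and $n^{\rm in}\in C^{r+1}$, with $|n^{\rm in}|_l<\infty$ for $l\le r+1$. Advance (3), with $f=d=0$, by any explicit Runge–Kutta method of order $q\ge1$ and step $\tau$. Put*

$$\varepsilon=p^{-r-1}+\Omega^{-\gamma}+\tau^q .$$

*There are $C,\varepsilon_0>0$, independent of $p,h,L,\tau$, with the following property. If $\varepsilon\le\varepsilon_0$, then at every step up to time $T$ the numerical spectrum is positive and*

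$$\sup_{0\le\omega<\Omega}|y/n-1|\le C\varepsilon .$$

*Each step $y\mapsto y^+$ conserves the discrete waveaction and energy exactly, and $H(y^+)\ge H(y)+\frac\tau2D(y)$.*

Taking $h=1/p$ and $L=O(\log(1/\varepsilon))$, the whole simulation costs

$$O\big(\varepsilon^{-1/(r+1)-1/q}\log^{2+\delta}(1/\varepsilon)\big)$$

operations. For smooth data, the exponent can be made as small as desired.

**Theorem 4.** *Suppose that $|n^{\rm in}|_l\le R^{l+1}$ for some $R$ and all $l$. Fix a sufficiently large $p$, and take $h=1/p$ and $L=\lceil2r/\gamma\rceil$, so that $M=O(r^2)$. For all large $r$, the solution of (3) with $f=d=0$ satisfies $|y/n-1|\le2^{-r}$ on $[0,T]\times[0,\Omega)$.*

***– Bounds on the collision integral***

Define

$$\mathcal Q(m,v)=\iint\kappa\,(v_0m_1m_2m_3+m_0v_1m_2m_3-m_0m_1v_2m_3-m_0m_1m_2v_3)\,d\omega_2\,d\omega_3 .$$

Then $Q(n)=\mathcal Q(n,1)$. By exactness of the Gauss rule, the scheme reads

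$$\dot y=F(y):=\mathcal P\mathcal Q(m,v),$$

with $m$ and $v=mu$ extended by zero. Let $W=\nu_1\nu_2\nu_3+\nu_0\nu_2\nu_3+\nu_0\nu_1\nu_3+\nu_0\nu_1\nu_2$.

**Lemma 4.** *We have*

$$W\le C\nu_0(\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3), \tag{6}$$

$$\iint\kappa W\le C\nu_0,\qquad \iint_{\omega_0+\omega_1\ge\Omega}\kappa W\le C\Omega^{-\gamma}\nu_0. \tag{7}$$

*With $C$ independent of $l$,*

$$|Q(n)|_l\le C\sum_{j=0}^2\ \sum_{l_1+l_2+l_3=l-j}|n|_{l_1}|n|_{l_2}|n|_{l_3}. \tag{8}$$

*Proof.* Since $\max(\omega_2,\omega_3)\ge\omega_0/2$, we have $\min(\nu_2,\nu_3)\le2^s\nu_0$. This gives (6).

Any pair $(\omega_a,\omega_b)$ of the legs $1,2,3$ can serve as integration variables, with Jacobian 1. The first bound in (7) follows because $\nu$ is integrable.

Suppose that $\omega_0+\omega_1\ge\Omega$. If $\omega_0\ge\Omega/2$, then $\kappa\le\min(1,\sqrt{2\omega_a/\Omega})$. Otherwise $\omega_1$ and $\max(\omega_2,\omega_3)$ are both at least $\Omega/2$, so $\max(\omega_a,\omega_b)\ge\Omega/2$. In either case

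$$\kappa\le(2\omega_a/\Omega)^\gamma+(2\omega_b/\Omega)^\gamma.$$

Since $\omega^\gamma\nu$ is integrable, the second bound follows.

For (8), write $\omega=\omega_0$ and parametrise according to the smallest leg:

| Smallest leg | $(\omega_2,\omega_3,\omega_1)$ | $\kappa\,d\omega_2d\omega_3$ |
|---|---|---|
| $\omega_0$ | $(\omega+\xi,\ \omega+\eta,\ \omega+\xi+\eta)$ | $d\xi\,d\eta$ |
| $\omega_2$ (and symmetrically $\omega_3$) | $(\theta\omega,\ \omega+\eta,\ \theta\omega+\eta)$ | $\omega\sqrt\theta\,d\theta\,d\eta$ |
| $\omega_1$ | $(\theta\omega,\ \theta'\omega,\ (\theta+\theta'-1)\omega)$ | $\omega^2\sqrt{\theta+\theta'-1}\,d\theta\,d\theta'$ |

Here $\xi,\eta>0$ and $\theta,\theta'\in(0,1)$, with $\theta+\theta'>1$ in the last row. The domains do not depend on $\omega$.

Each leg has the form $\omega_a=\lambda\omega+z$ with $0\le\lambda\le1$ and $z\ge0$. Since $\lambda(1+\omega)\le1+\omega_a$,

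$$\frac{(1+\omega)^l}{l!}\,|\partial_\omega^l\,n(\omega_a)|\le|n|_l\,\nu(\omega_a).$$

At most two derivatives can fall on a prefactor $\omega^e$, $e\le2$. After weighting, they give at most $2(1+\omega)^e$.

By Leibniz' rule, it remains to check the first bound of (7) with $\omega^e$ replaced by $(1+\omega)^e$. For $\omega\ge1$ this changes it by a factor of at most 4. For $\omega\le1$, the variables $\theta,\theta'$ range over bounded sets, and $W\le4\nu(\eta)$ in the second row. The same bounds justify differentiation under the integral. ∎

The trilinear form of (8) gives local existence by Picard iteration in each space with finite $|\cdot|_0,\dots,|\cdot|_l$. For $l\ge1$, (8) is linear in $|n|_l$. Induction and Gronwall's lemma then show that each such seminorm, if initially finite, is bounded on $[0,T]$.

For $n\ge0$ we also have $Q(n)\ge-C\|n\|^2n$. Hence $c\nu\le n\le C\nu$ on $[0,T]$.

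***– Convergence in frequency***

Define the cell norm

$$\|\varphi\|_\square=\max_{\rm cells}\Big(\int\varphi^2d\mu\Big/\int d\mu\Big)^{1/2},$$

where both integrals are over one cell. For $\varphi\in V$,

$$\sup|\varphi|\le Cr^{3/2}\|\varphi\|_\square. \tag{9}$$

To see this, rescale a cell to $[0,1]$. Its normalised weight lies between $\sqrt\theta$ and 1. By Markov's inequality, $|\varphi|$ is at least half its maximum on an interval of length $1/(4r^2)$, and (9) follows.

By orthogonality and exactness of the Gauss rule, neither $\mathcal P$ nor $I$ produces a cell norm larger than the supremum of its argument. Both therefore have norm at most $Cr^{3/2}$ on $L^\infty$ of each cell.

Now fix $r$. Taylor's formula on each cell shows that $\mathcal Pn$, $I\sqrt n$ and $I(1/n)$ approximate $n$, $\sqrt n$ and $1/n$ with relative error $O(p^{-r-1})$. Write

$$I\sqrt y-\sqrt n=I(\sqrt y-\sqrt n)+(I\sqrt n-\sqrt n),$$

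and split $u-1/n$ in the same way. Whenever $\|y-n\|$ is below a fixed small constant, we obtain

$$\|m-n\|+\sup|v-1|\le C(\|y-n\|+p^{-r-1}). \tag{10}$$

Let $\chi$ be the indicator of $[0,\Omega)$. By multilinearity and the first bound of (7), the right-hand side of (10) also bounds $\|\mathcal Q(m,v)-\mathcal Q(n\chi,\chi)\|$. By the second bound of (7),

$$\|\mathcal Q(n\chi,\chi)-Q(n)\|\le C\Omega^{-\gamma}. \tag{11}$$

The error $e=y-\mathcal Pn$ satisfies $e(0)=0$ and $\dot e=F(y)-\mathcal PQ(n)$. Hence

$$\|\dot e\|\le C(\|e\|+p^{-r-1}+\Omega^{-\gamma}).$$

For small $\varepsilon_0$, Gronwall's lemma and a continuity argument give

$$\|y-n\|\le C(p^{-r-1}+\Omega^{-\gamma})\quad\text{on }[0,T] \tag{12}$$

for the solution of (3).

***– Temporal schemes***

*Proof of Theorem 3.* The map $F$ is composed of the nodal maps $y_i\mapsto\sqrt{y_i}$ and $y_i\mapsto1/y_i$, the operators $I$ and $\mathcal P$, and multilinear maps controlled by (7). Its derivatives of each order are therefore bounded in $\|\cdot\|$, uniformly in the grid, on a neighbourhood of fixed radius of the trajectory (12).

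For a vector field with bounded derivatives up to order $q$, a Runge–Kutta method of order $q$ has global error at most $C\tau^q$. The constant depends only on those bounds, the method and $T$ [17, §II.3]. Together with (12), this gives the error bound and positivity. Waveaction and energy are linear invariants of $F$, so each step conserves them.

For the entropy inequality, define for $\varphi\in V$

$$[\varphi]^2=\int\nu^\otimes(\Delta\varphi)^2dK,\qquad \|\varphi\|_*^2=\sum_iw_i\frac{\varphi(x_i)^2}{\nu(x_i)^2}.$$

Use $(\Delta\varphi)^2\le4\sum_j\varphi_j^2$, the symmetry of $K$, (7) and the Gauss rule. They give

$$[\varphi]^2\le C\int\nu^2\varphi^2d\mu\le C\sum_iw_i\,\nu(x_i)^2\varphi(x_i)^2. \tag{13}$$

Let $Y_j$ be the stages of one step from $y$, let $F_j=F(Y_j)$, and let $b_j$ be the weights of the method. Then $\|Y_j-y\|\le C\tau$. Test (3) with the function whose nodal values are $F_j(x_i)/\nu(x_i)^2$. The Cauchy–Schwarz inequality and (13) give

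$$\|F_j\|_*\le C[u(Y_j)].$$

Applying (13) to $u(Y_j)-u(y)$ gives

$$[u(Y_j)-u(y)]\le C\|Y_j-y\|_*\le C\tau\max_l\|F_l\|_* .$$

For small $\tau$, these two inequalities imply

$$\|F_j\|_*\le C[u(y)],\qquad [u(Y_j)-u(y)]\le C\tau[u(y)].$$

We also have $|m(Y_j)^\otimes-m(y)^\otimes|\le C\tau\nu^\otimes$. Therefore

$$\sum_iw_i\frac{F_j(x_i)}{y_i}=\int m(Y_j)^\otimes\,\Delta u(Y_j)\,\Delta u(y)\,dK=D(y)+O(\tau)[u(y)]^2 .$$

Now use $\sum b_j=1$ and $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. We obtain

$$H(y^+)-H(y)\ge\tau D(y)-C\tau^2[u(y)]^2 .$$

By (10), $m(y)\ge c\nu$ when $\varepsilon_0$ is small, so $[u(y)]^2\le CD(y)$. The inequality follows after decreasing $\varepsilon_0$ once more. ∎

***– Analytic spectra***

*Proof of Theorem 4.* Constants here may depend on $p$, but not on $r$ or $L$.

*Step 1: analyticity persists.* Let $\mathcal A(t)=\sum_{l=1}^{l_*}\rho^l|n(t)|_l$, with $0<\rho\le1$. By (8),

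$$\mathcal A(t)\le\mathcal A(0)+C\int_0^t\big((1+\rho+\rho^2)(\|n\|+\mathcal A)^3-\|n\|^3\big)\,dt' .$$

The integrand is at most $C(\rho+\mathcal A)$ while $\mathcal A\le1$, and $\mathcal A(0)=O(\rho)$ for small $\rho$. Thus $\mathcal A\le C\rho$ on $[0,T]$ for small $\rho$, uniformly in $l_*$.

Consequently $n$ extends holomorphically to the disc of radius $\rho(1+\omega)$ about each $\omega$. For small $\rho$ it differs there from $n(\omega)$ by at most $n(\omega)/2$, so $\sqrt n$ and $1/n$ extend as well.

Take $p\ge4/\rho$. On each cell, the Taylor polynomials of degree $r$ of these three functions have relative error $O(4^{-r})$. Hence $\mathcal Pn$, $I\sqrt n$ and $I(1/n)$ have relative error $O(\epsilon_r)$, where $\epsilon_r=r^{3/2}4^{-r}$. Also $\Omega^{-\gamma}\le\epsilon_r$.

*Step 2: a bound in the cell norm.* Let $\varphi$ vanish beyond $\Omega$. We claim that, for every leg $l$ and every pair $\{a,b\}\subset\{1,2,3\}$,

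$$\Big\|\iint\nu_a\nu_b\,|\varphi(\omega_l)|\,d\omega_2\,d\omega_3\Big\|_\square\le C\|\varphi\|_\square. \tag{14}$$

This is clear for $l=0$. The Cauchy–Schwarz inequality on each cell gives $\int\nu|\varphi|\,d\omega\le C\|\varphi\|_\square$, which settles the case $l\in\{a,b\}$.

In the remaining case, $\omega_a+\omega_b\ge|\omega_l-\omega_0|$. The double integral is then at most

$$C\int\nu(|z-\omega_0|)\,|\varphi(z)|\,dz.$$

If $\omega_0\le4$ or $z\notin[\omega_0/2,2\omega_0]$, then $\nu(|z-\omega_0|)\le C\nu(z)$, and the previous bound applies. Otherwise, as $\omega_0$ ranges over one cell, $z$ meets boundedly many cells. These have comparable widths and comparable values of $\sqrt z$. Young's inequality $L^1*L^2\subset L^2$ then proves (14).

*Step 3: stability.* Let $e=y-\mathcal Pn$ and $Z=\|e/\nu\|_\square$. Suppose that $r^{3/2}(Z+\epsilon_r)$ is below a small constant. By (9), $\|y-n\|$ is then small.

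Exactness of the Gauss rule bounds the cell norms of $I(\sqrt y-\sqrt n)/\sqrt\nu$ and $\nu\,I(1/y-1/n)$ by $C(Z+\epsilon_r)$. By (9) again, $m/\nu$ and $v$ are uniformly bounded, and

$$\|(m-n)/\nu\|_\square+\|v-1\|_\square\le C(Z+\epsilon_r).$$

Expand $\mathcal Q(m,v)-\mathcal Q(n\chi,\chi)$ into terms that each contain one of these two differences, and apply (6) and (14). Together with (11), and the fact that $\mathcal P$ is a contraction in $\|\cdot\|_\square$, this gives

$$\|\dot e/\nu\|_\square\le C(Z+\epsilon_r).$$

Gronwall's lemma yields $Z\le C\epsilon_r$. Since $r^{3/2}\epsilon_r\to0$, the smallness assumption persists up to $T$ for large $r$. Finally, (9) gives $\|y-n\|\le Cr^34^{-r}$, which proves the theorem. ∎

# AVAILABILITY

No code accompanies this article and no simulations are reported. The operation counts and conservation laws refer to exact arithmetic. Rounding errors, and the grid sizes at which the fast algorithm overtakes direct summation, have not been studied.

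# REUSE POTENTIAL

Scheme (3) applies to any WKE of the form (1). A solver such as WavKinS.jl can keep its parametrisation of the resonant manifold and change only the interpolation and the way each resonance is assigned to nodes.

For Bogoliubov, MMT, Petviashvili and stratified waves, the gain proved here is exact structure, at the cost of direct quadrature. The Smoluchowski equation, also treated in [2], is not of the form (1). The error bounds concern the unforced NLS equation before blow-up, for positive spectra with an algebraic tail. Their extension to forced cascades and to times after condensation remains open.
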